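\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ubd}{\overline{\dim}_B}

\title[Sums of Cantor sets]{A short proof of the Peres--Shmerkin theorem on sums of Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peres and Shmerkin proved that self-similar sets $K,K'\subset\RR$ satisfy
\[
\dim(K+K')=\min(\dim K+\dim K',1)
\]
whenever some contraction ratio of $K$ and some contraction ratio of $K'$ have incommensurable logarithms. We give a short proof of the full theorem. Cutting digit expansions into blocks exhibits inside $K+K'$ a series $\sum_j\delta^jF_j$ of finite sets, whose dimension is bounded below by counting separated points in each term. Weyl's theorem and Fatou's lemma then reduce the problem to the classical, qualitative form of Marstrand's projection theorem.
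\end{abstract}

\maketitle

\section{Introduction and statement of results}

For compact sets $K,K'\subset\RR$, Marstrand's projection theorem determines the Hausdorff dimension of $K+sK'$ for almost every $s$, but leaves open what happens at any given value, such as $s=1$. Peres and Shmerkin \cite{PS} showed that, for self-similar sets, an irrationality condition on the contraction ratios excludes all exceptions other than $s=0$. The purpose of this note is to give a simpler proof of their theorem.

We write $\dim$ for Hausdorff dimension and $\ubd$ for upper box dimension. A series of sets $\sum_j X_j$ is the set of all sums $\sum_j x_j$ with $x_j\in X_j$. For $0<a<1$ and a finite nonempty set $D\subset\RR$, call
\[
S(a,D)=\sum_{i=0}^\infty a^iD
\]
the \textbf{homogeneous set} with ratio $a$ and digits $D$. The basic example is the central Cantor set $C_a=S(a,\{0,1-a\})$, where $a<1/2$.

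\begin{theorem}[Peres and Shmerkin]\label{th:central}
Let $a,b\in(0,1/2)$ with $\log a/\log b\notin\mathbb{Q}$. Then
\[
\dim(C_a+C_b)=\min(\dim C_a+\dim C_b,1).
\]
\end{theorem}

More generally, a \textbf{self-similar set} with ratios $r_1,\dots,r_n$, where $0<|r_i|<1$, is a nonempty compact set $K\subset\RR$ such that $K=\bigcup_i(r_iK+u_i)$ for some $u_i\in\RR$. The ratios may be negative and the pieces may overlap.

\begin{theorem}[Peres and Shmerkin]\label{th:general}
Let $K$ and $K'$ be self-similar sets with ratios $(r_i)$ and $(r'_j)$. Suppose that $\log|r_i|/\log|r'_j|\notin\mathbb{Q}$ for some $i,j$. Then
\[
\dim(K+K')=\min(\dim K+\dim K',1).
\]
\end{theorem}

After discussing earlier proofs, we collect our tools in Section \ref{sec:series}. Theorem \ref{th:central} is proved in Section \ref{sec:main} and Theorem \ref{th:general} in Section \ref{sec:remaining}. The remarks in Section \ref{sec:remarks} are not needed for either.

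\subsection{Background}

The proof in \cite{PS} begins with a discrete, quantitative projection theorem, which divides the directions into good and bad ones. A tree of rectangles is then built by induction, branching when an irrational rotation visits a good direction, and Weyl's theorem shows that branching is frequent. Peres and Shmerkin attribute the idea of iterating a discrete projection theorem to Moreira, and note that Furstenberg \cite{Fu} had used Weyl's theorem in a related problem.

The shortest later route that we know is due to Nazarov, Peres and Shmerkin \cite{NPS}; see also \cite[Section 4]{ShSurvey}. It proves a submultiplicative inequality for the $L^2$ sums of convolved Cantor measures, and then applies Furman's theorem on subadditive cocycles and the projection theorem for correlation dimension. Hochman and Shmerkin \cite{HS} used local entropy averages and CP-chains, and settled Furstenberg's conjecture on sums of $\times p$- and $\times q$-invariant sets. Glasscock, Moreira and Richter \cite{GMR} reproved that conjecture using a discrete projection theorem and a regularity theorem for trees. It also follows from the intersection theorems of Shmerkin \cite{Sh} and Wu \cite{Wu}. Each of these papers obtains conclusions that we do not.

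Our proof keeps from \cite{PS} the plan of combining the theorems of Marstrand and Weyl to find a large Cantor subset of the sum. It is shorter for two reasons. First, the subset is written down as a series of finite sets, each of which can be thinned independently of the others. This takes the place of the tree in \cite{PS} and of the cocycle in \cite{NPS}. Second, we average the logarithm of the number of surviving points over all directions and apply Fatou's lemma. There are then no good and bad directions, and no need for a quantitative projection theorem or one for measures.

Both steps have antecedents for measures. A convolution of two Cantor measures is written as an infinite convolution driven by a rotation in \cite[Section 1.4]{Sh}, where the idea is traced to \cite{Fu,NPS}. Bounding dimension by an average at one fixed scale, and then letting that scale tend to zero, is central to \cite{HS}. What we add is the observation that, for sets, these two ideas can be carried out by counting points.

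\subsection{Homogeneous subsets}

As in \cite{PS}, the general case is reduced to the homogeneous one. We use the following variant of \cite[Proposition 6]{PS}. Its proof is a pigeonhole argument like that of \cite[Lemma 4.2]{ShSurvey}.

\begin{prop}\label{prop:approx}
Let $K$ be a self-similar set with ratios $r_1,\dots,r_n$, and let $\alpha<\ubd K$. Then for some $a\in(0,1)$ the set $K$ contains a homogeneous set with ratio $a$ and one with ratio $r_1^2a$, both of Hausdorff dimension greater than $\alpha$.
\end{prop}

In particular $\dim K=\ubd K$, which is a theorem of Falconer \cite{FaQ}.

\section{Series of finite sets}\label{sec:series}

Besides the mass distribution principle and the upper bound for dimension by coverings \cite[Section 4.1]{Fa}, we use two classical theorems.

\medskip
\noindent\textbf{Marstrand's theorem} \cite{Ma}. \emph{If $K,K'\subset\RR$ are nonempty and compact, then $\dim(K+sK')\ge\min(\dim K+\dim K',1)$ for almost every $s\in\RR$.}

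\smallskip
This is the projection theorem for the set $K\times K'$, whose dimension is at least $\dim K+\dim K'$; see \cite[Chapters 6 and 7]{Fa}.

\medskip
\noindent\textbf{Weyl's theorem}. \emph{If $\theta$ is irrational and $g$ is a step function on $[0,1]$, then $\frac1J\sum_{j<J}g(\{j\theta\})\to\int_0^1g$, where $\{\cdot\}$ denotes fractional part.}

\medskip
A set is \textbf{$\rho$-separated} if its distinct points are at distance at least $\rho$. For bounded $X\subset\RR$, let $N(X,\rho)$ be the largest size of a $\rho$-separated subset of $X$. By maximality, $X$ is covered by $N(X,\rho)$ intervals of length $2\rho$.

The next lemma is a form of the standard lower bound for homogeneous Moran sets; compare \cite[Example 4.6]{Fa}.

\begin{lemma}\label{lem:series}
Let $0<\delta\le1/2$, and let $F_0,F_1,\dots$ be nonempty finite subsets of a fixed interval of length $1$. Then
\[
\dim\sum_{j=0}^\infty\delta^jF_j\ \ge\ \liminf_{J\to\infty}\frac1J\sum_{j<J}\frac{\log N(F_j,3\delta)}{\log(1/\delta)}.
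\]
\end{lemma}

\begin{proof}
Discarding points, we may assume that each $F_j$ is $3\delta$-separated. Let $\mu$ be the law of $\sum_j\delta^jx_j$, where the $x_j\in F_j$ are independent and uniform. If two sequences $(x_j)$ first differ at place $k$, their sums differ by at least
\[
3\delta^{k+1}-\sum_{j>k}\delta^j\ \ge\ \delta^{k+1}.
\]
So if $U$ is an interval of length $|U|\in[\delta^{J+1},\delta^J)$, all sequences with sum in $U$ share $x_0,\dots,x_{J-1}$. For any positive $\sigma$ below the lower limit in the statement, and all large $J$, this gives
\[
\mu(U)\le\prod_{j<J}|F_j|^{-1}\le\delta^{J\sigma}\le\delta^{-\sigma}|U|^\sigma .
\]
The mass distribution principle finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{th:central}}\label{sec:main}

The idea is to cut the expansions in bases $a$ and $b$ into blocks spanning about the same range of scales, and to add them block by block. The $j$th pair of blocks contributes a scaled finite approximation of $C_a+b^{t_j}C_b$, where the offsets $t_j$ are equidistributed in $[0,1]$. The dimension of $C_a+C_b$ is therefore at least the average dimension of $C_a+b^tC_b$. The argument applies to all homogeneous sets.

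\begin{theorem}\label{th:hom}
If $K=S(a,D)$, $K'=S(b,D')$ and $\log a/\log b\notin\mathbb{Q}$, then
\[
\dim(K+K')\ge\min(\dim K+\dim K',1).
\]
\end{theorem}

This implies Theorem \ref{th:central}. Indeed, adding coverings of any two bounded sets gives
\begin{equation}\label{eq:upper}
\dim(K+K')\le\min(\ubd K+\ubd K',1),
\end{equation}
and $\ubd C_a=\dim C_a=\log2/\log(1/a)$.

\begin{proof}[Proof of Theorem \ref{th:hom}]
Affine images of a homogeneous set are homogeneous with the same ratio. Translating $K$ and $K'$ and scaling them by a common factor, we may thus assume that $\min D=\min D'=0$ and $K+K'\subset[0,1]$.

\medskip
\noindent\textbf{Cutting the digits into blocks}. Let $m$ be a large integer and write
\[
\delta=a^m=b^\theta .
\]
Then $\theta$ is irrational, $\theta>1$ and $\delta\le1/2$. Put $\ell=\lfloor\theta\rfloor$ and
\[
A=\sum_{i=0}^{m-1}a^iD,\qquad B=\sum_{i=0}^{\ell-1}b^iD'.
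\]
Grouping the digits of $K$ into blocks of length $m$ gives $K=\sum_j\delta^jA$. For $K'$, use the blocks of length $\ell$ that start at the places $\lceil j\theta\rceil$, $j\ge0$. They are disjoint because $\ell\le\theta$. Setting all other digits equal to $0$ gives $K'\supset\sum_jb^{\lceil j\theta\rceil}B$. Since $b^{\lceil j\theta\rceil}=\delta^jb^{\{-j\theta\}}$, we obtain
\begin{equation}\label{eq:key}
K+K'\ \supset\ \sum_{j=0}^\infty\delta^j\bigl(A+b^{\{-j\theta\}}B\bigr).
\end{equation}

\medskip
\noindent\textbf{Averaging over the blocks}. For $t\in[0,1]$ we have $A+b^tB\subset[0,1]$. Let
\[
N_m(t)=N(A+b^tB,3\delta),\qquad g_m(t)=\frac{\log N_m(t)}{\log(1/\delta)}\ge0 .
\]
The value of $N_m(t)$ is determined by which of the finitely many inequalities $|u+b^tv|<3\delta$, with $u\in A-A$ and $v\in B-B$, hold. Each holds on a (possibly empty) interval of values of $t$, so $g_m$ is a step function. By \eqref{eq:key}, Lemma \ref{lem:series} and Weyl's theorem,
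\begin{equation}\label{eq:average}
\dim(K+K')\ \ge\ \lim_{J\to\infty}\frac1J\sum_{j<J}g_m(\{-j\theta\})=\int_0^1g_m(t)\,dt .
\end{equation}

\medskip
\noindent\textbf{Letting the blocks grow}. We have $K=A+\delta K$ and $K'=B+b^\ell K'$, with $\delta\le b^\ell\le\delta/b$. Hence, for every $t\in[0,1]$,
\[
K+b^tK'\subset A+b^tB+[0,\delta/b].
\]
So $K+b^tK'$ is covered by $N_m(t)$ intervals of length $(6+1/b)\delta$, and
\[
\liminf_{m\to\infty}g_m(t)\ge\dim(K+b^tK').
\]
Now \eqref{eq:average}, Fatou's lemma and Marstrand's theorem give
\[
\dim(K+K')\ \ge\ \int_0^1\liminf_{m\to\infty}g_m(t)\,dt\ \ge\ \min(\dim K+\dim K',1).\qedhere
\]
\end{proof}

\section{Remaining proofs}\label{sec:remaining}

\begin{proof}[Proof of Theorem \ref{th:general}]
By Proposition \ref{prop:approx}, Hausdorff and upper box dimension agree for $K$ and for $K'$, so \eqref{eq:upper} gives the upper bound.

For the lower bound, relabel so that $\log|r_1|/\log|r'_1|\notin\mathbb{Q}$, and fix $\alpha<\dim K$ and $\alpha'<\dim K'$. The proposition gives homogeneous subsets of $K$ of dimension greater than $\alpha$, with ratios $a$ and $r_1^2a$. It also gives homogeneous subsets of $K'$ of dimension greater than $\alpha'$, with ratios $b$ and $(r'_1)^2b$. For at least one of the four choices of
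\[
c\in\{a,r_1^2a\},\qquad c'\in\{b,(r'_1)^2b\},
\]
the quotient $\log c/\log c'$ is irrational. Otherwise all four logarithms would be rational multiples of $\log a$, and so would their differences $2\log|r_1|$ and $2\log|r'_1|$. Theorem \ref{th:hom}, applied to this pair of subsets, yields $\dim(K+K')\ge\min(\alpha+\alpha',1)$. Let $\alpha\uparrow\dim K$ and $\alpha'\uparrow\dim K'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
Write $f_i(x)=r_ix+u_i$ and $r=\min_i|r_i|$. After an affine change of coordinates, $K$ has diameter at most $1$ and $f_1(0)=0$. Thus $0\in K$ and $r_1K\subset K$.

Let $0<\rho\le1/2$. Iterating $K=\bigcup_if_i(K)$, we see that each $x\in K$ lies in $f(K)$ for some composition $f$ of the $f_i$ whose ratio has modulus in $(r\rho,\rho]$. If that ratio is negative, compose $f$ on the right with one more $f_i$ of negative ratio. In either case we get a map $y\mapsto a_xy+d_x$ which sends $K$ into $f(K)\subset K$. It satisfies
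\[
r^2\rho\le a_x\le\rho,\qquad |d_x-x|\le\rho,
\]
the latter because $x$ and $d_x$ both lie in $f(K)$. Since $a_x$ is a product of $O(\log(1/\rho))$ factors from $r_1,\dots,r_n$, it takes at most $M=O(\log^n(1/\rho))$ values.

Let $x$ run over a largest $5\rho$-separated subset of $K$. Let $a$ be the most frequent value of $a_x$, and let $D\subset K$ consist of the corresponding points $d_x$. Then $D$ is $3\rho$-separated and $|D|\ge N(K,5\rho)/M$.

For $c\in\{a,r_1^2a\}$ we have $cK+D\subset K$. Since $K$ is closed and contains $0$, iteration gives $S(c,D)\subset K$. As $r^4\rho\le c\le\rho$, Lemma \ref{lem:series} with $\delta=c$ and $F_j=D$ shows that
\[
\dim S(c,D)\ \ge\ \frac{\log|D|}{\log(1/c)}\ \ge\ \frac{\log N(K,5\rho)-\log M}{\log(1/\rho)+4\log(1/r)} .
\]
The upper limit of the right side as $\rho\to0$ is $\ubd K$, so it exceeds $\alpha$ for a suitable $\rho$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

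\begin{enumerate}
\item \textbf{Doing without Marstrand's theorem}. Theorems \ref{th:central} and \ref{th:general} use Theorem \ref{th:hom} only for sets in which expansions that first differ at place $k$ are at least a constant times $a^k$ (respectively $b^k$) apart. For such sets the last step can be replaced by the usual double count, as in \cite{Ka,LM}.

Let $\gamma=\dim K+\dim K'$, and let $w=(u,v)$ be the difference of two independent uniform points of $A\times B$. By the separation, $|w|\le\rho$ has probability $O(\rho^\gamma)$ for $\rho\ge\delta$. For fixed $w$, the set of $t\in[0,1]$ with $|u+b^tv|\le6\delta$ has measure $O(\delta/\max(|w|,\delta))$. Let $Q(t)$ be the probability of this inequality. Summing over $O(m)$ dyadic ranges of $|w|$ gives
\[
\int_0^1Q(t)\,dt=O\bigl(m\,\delta^{\min(\gamma,1)}\bigr).
\]
Since $N_m(t)$ intervals of length $6\delta$ cover $A+b^tB$, the Cauchy--Schwarz inequality gives $N_m(t)\ge1/Q(t)$. By Jensen's inequality, the integral in \eqref{eq:average} is at least $\min(\gamma,1)-O(m^{-1}\log m)$.

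\item \textbf{Planar sets with rotations}. Let $E=\sum_{k\ge0}\lambda^kD\subset\mathbb{C}$, where $D$ is finite, $0<|\lambda|<1$ and $\varphi=\arg(\lambda)/2\pi$ is irrational. Put $P_t(z)=\operatorname{Re}(e^{2\pi it}z)$, $\delta=|\lambda|^m$ and $A=\sum_{k<m}\lambda^kD$. The analogue of \eqref{eq:key} is the identity
\[
P_0(E)=\sum_{j=0}^\infty\delta^jP_{\{jm\varphi\}}(A).
\]
Once $E$ is normalized so that $0\in D$ and $|z|\le1/2$ on $E$, the last two steps of Section \ref{sec:main} apply with $P_t(A)$ in place of $A+b^tB$, and give $\dim P_0(E)=\min(\dim E,1)$. Rotating $D$ gives every other direction. This is the homogeneous case of \cite[Theorem 5]{PS}.

\item \textbf{Limits of the method}. We discard most digit sequences, so the proof gives no information on convolutions of the natural measures, which are treated in \cite{NPS}. We also choose the blocks independently, which is not possible for general $\times p$- and $\times q$-invariant sets. We do not know whether the sumset theorem of \cite{HS,GMR} has an equally short proof.
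\end{enumerate}

\end{document}
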